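\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gE}{g_{\mathbb{E}}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\VFto}{\stackrel{\mathcal{VF}}{\longrightarrow}}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Stability in Spherical Symmetry]{A Short Proof of the Stability of the Spacetime Positive Mass Theorem in Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bryden, Khuri, and Sormani showed that spherically symmetric initial data of small ADM mass, with the dominant energy condition and no interior horizons, are graphs in static spacetimes whose bases are close to Euclidean space in the volume preserving intrinsic flat sense. They also showed that the second fundamental form of the graph is close to that of the data. We give a short, self-contained proof of their theorem in all dimensions. The graph is obtained from one first order ordinary differential equation, chosen so that the null expansions seen by the static observers obey a maximum principle. This bounds both the base metric and the difference of second fundamental forms pointwise in terms of the mass. The proof needs neither uniform asymptotic flatness nor an $L^2$ bound on the extrinsic curvature, and it extends the $L^p$ convergence from $p<2$ to $p<n$.
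\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

An initial data set $(M^n,g,k)$, $n\geq 3$, consists of a smooth complete Riemannian manifold, with or without boundary, and a smooth symmetric 2-tensor $k$. Its energy and momentum densities are defined by
\be\label{constraints}
16\pi\mu=R_g+(\Tr_g k)^2-|k|_g^2,\qquad 8\pi J=\operatorname{div}_g\left(k-(\Tr_g k)g\right),
\ee
and the \textit{dominant energy condition} is the inequality $\mu\geq|J|_g$. As in \cite{BKS}, we call the data \textit{asymptotically flat} if in some chart $x$ at infinity
\be\label{AF}
\begin{gathered}
g_{ij}-\delta_{ij}=O_2(|x|^{2-n}),\qquad k_{ij}=O_1(|x|^{1-n}),\\
R_g=O(|x|^{-n-1}),\qquad \Tr_g k=O(|x|^{-n}).
\end{gathered}
\ee
Write $\omega_{n-1}$ for the area of the unit sphere. The ADM energy is
\be\label{ADM}
E=\frac{1}{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{|x|=r}(g_{ij,i}-g_{ii,j})\nu^j,
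\ee
the linear momentum $P$ is a constant multiple of the flux of $k-(\Tr_gk)g$ at infinity, and the ADM mass is $m=\sqrt{E^2-|P|^2}$.

The rigidity part of the positive mass theorem \cite{SchoenYau,Witten} identifies data of zero energy with graphs in Minkowski space. The stability problem asks what survives of this when the mass is small. We consider it for \textit{spherically symmetric} data. For these $M^n$ is $\R^n$ or the complement of an open ball, and
\be\label{sym}
g=ds^2+\rho(s)^2g_{S^{n-1}},\qquad k=k_n(s)\,ds^2+k_t(s)\rho(s)^2g_{S^{n-1}},
\ee
where $s\in[0,\infty)$ is the distance from the center or from the boundary. A prime will denote $d/ds$. The symmetry spheres have null expansions $\theta_\pm=(n-1)(\rho'/\rho\pm k_t)$, and such a sphere is a \textit{horizon} if $\theta_+=0$ or $\theta_-=0$. We say that the data are \textit{admissible} if they are spherically symmetric, asymptotically flat, satisfy the dominant energy condition, and the following holds: no interior symmetry sphere is a horizon, while the boundary, if there is one, is a horizon.

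Any smooth function $f$ on $M^n$ realizes $(M^n,g)$ as a graph in a static spacetime. Indeed, for the \textit{base manifold} $(\bar M^n,\bar g)=(M^n,g+df^2)$, the map
\be\label{graph}
F:(M^n,g)\to(\R\times\bar M^n,-dt^2+\bar g),\qquad F(x)=(f(x),x),
\ee
is an isometric embedding, with second fundamental form
\be\label{h}
h=\frac{\nabla^2_gf}{\sqrt{1+|\nabla f|_g^2}}.
\ee
The task is to choose $f$ so that $\bar g$ is close to the Euclidean metric $\gE$ and $h$ is close to $k$. For $A>0$ define $\rho_A$ by $A=\omega_{n-1}\rho_A^{n-1}$, and set
\be
\Sigma_A=\{\rho=\rho_A\},\qquad \Omega_A=\{\rho\leq\rho_A\}.
\ee
Let $T_D(\Sigma_A)$ be the tubular neighborhood of radius $D$ of $\Sigma_A$ in the base manifold. Convergence is measured by the volume preserving intrinsic flat distance \cite{SormaniWenger,Sormani}
\be
d_{\mathcal{VF}}(\Omega,\Omega')=d_{\mathcal F}(\Omega,\Omega')+|\vol(\Omega)-\vol(\Omega')|.
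\ee
The definition of $d_{\mathcal F}$ is recalled in Section~\ref{sec4}.

\begin{thm}\label{main-thm}
Fix $A>0$ and $D>\rho_A$. Let $(M^n_j,g_j,k_j)$ be admissible initial data sets with ADM masses $m_j\to0$. Then there are smooth functions $f_j$ on $M_j^n$ whose graphs \eqref{graph} lie in static spacetimes converging to Minkowski space, in the sense that the bases $\bar g_j=g_j+df_j^2$ satisfy
\be\label{main-VF}
\left(\Omega_A^j\cap T_D(\Sigma_A^j),\,\bar g_j\right)\VFto\left(B_0(\rho_A),\,\gE\right).
\ee
Moreover, for every $1\leq p<n$ the second fundamental forms $h_j$ of the graphs satisfy
\be\label{main-Lp}
\|h_j-k_j\|_{L^p(\Omega_A^j\cap T_D(\Sigma_A^j),\,\bar g_j)}\to0.
\ee
\end{thm}

This contains the main theorem of Bryden, Khuri, and Sormani \cite[Theorem 1.2]{BKS}. They assume in addition that the sequence is uniformly asymptotically flat, and they obtain \eqref{main-Lp} for $p<2$ under a uniform bound on $\|k_j\|_{L^2}$. As in their proof \cite[Section 6]{BKS}, we measure the tubular neighborhood with $\bar g_j$. Their introduction writes $T_D$ with the distance of $g_j$, and Remark~\ref{rmrk-g} proves their statement under that reading too. Examples showing the need for the horizon hypothesis and for the cutoff at depth $D$ are given in \cite[Section 2]{BKS}.

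The time-symmetric case is due to Lee and Sormani \cite{LeeSormani}. The proof in \cite{BKS} follows the reduction of Schoen and Yau \cite{SchoenYau}. It solves Jang's equation with blow-up at the horizon, conformally deforms the Jang metric to a flat one, and controls the conformal factor through the Schoen--Yau identity and uniform estimates at infinity. It then applies a theorem of Lakzian and Sormani \cite{LakzianSormani}, and treats $h-k$ by separate inner and outer arguments. We know of no other proof. Schaal \cite{Schaal} proved a related stability theorem for the spherically symmetric Penrose inequality, using the generalized Jang equation of Bray and Khuri \cite{BrayKhuri}. Without symmetry, time-symmetric stability in a different topology has been established by Dong and Song \cite{DongSong} for $n=3$, and by Wang and Zhang \cite{WangZhang} in all dimensions.

Our proof runs as follows. Write $f'=\sinh\phi$, so that $\phi$ is the hyperbolic angle between the normal of the graph and $\partial_t$. Boosting the normalized null expansions by this angle gives two functions
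\be
b_\pm=e^{\mp\phi}(\rho'\pm\rho k_t).
\ee
Their product does not depend on $\phi$, and monotonicity of the Misner--Sharp mass shows that it is at least $1-2m\rho^{2-n}$ (Section~\ref{sec2}). In Section~\ref{sec3} we choose an equation for $\phi$ that forces $b_\pm\leq1$. Each factor then lies between $1-2m\rho^{2-n}$ and $1$. The derivative of $\rho$ with respect to $\bar g$-arclength is a weighted average of $b_+$ and $b_-$, and $h-k$ is proportional to $b_+-b_-$, so both are controlled pointwise by the mass. Sections~\ref{sec4} and~\ref{sec5} turn these bounds into \eqref{main-VF} and \eqref{main-Lp}, and Section~\ref{sec6} assembles the proof.

Several ingredients are borrowed. Monotonicity of the Misner--Sharp mass \cite{MisnerSharp} is classical; see Hayward \cite{Hayward}. The null form \eqref{null} of the constraints was used by Malec and \'O Murchadha \cite{MalecOM94} to bound $\rho\theta_\pm$ on maximal slices. Guven and \'O Murchadha \cite{GuvenOM} extended that bound, for $n=3$, to slices with $k_n+\alpha k_t=0$ and $\alpha\geq1$. Their maximum principle is the closest precedent for Proposition~\ref{key}. The new step is to apply it after a boost, which removes any gauge condition on the data. For $n=3$ our equation for $\phi$ is Jang's equation, whose first order form appears in \cite{MalecOM04}. The splitting of the base into an almost Euclidean annulus and a thin core comes from \cite{LeeSormani,BKS}. The filling in Section~\ref{sec4} is the standard homotopy between Kuratowski embeddings; estimates of the same kind are in \cite{LakzianSormani} and the appendix of \cite{HuangLeeSormani}.

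No result of \cite{BKS} is used, nor is the positive mass theorem. We rely only on the chart independence of the ADM mass, the unstable manifold theorem in the plane, and the basic properties of $d_{\mathcal F}$.

\section{Initial Data with Spherical Symmetry}
\label{sec2}

This section records two standard facts about an admissible data set $(M^n,g,k)$. Define the normalized null expansions and the Misner--Sharp mass by
\be
a_\pm=\frac{\rho\,\theta_\pm}{n-1}=\rho'\pm\rho k_t,\qquad
\mathfrak m=\tfrac12\rho^{n-2}(1-a_+a_-).
\ee

\subsection{The Asymptotic End}

\begin{lem}\label{lem-end}
We have $P=0$. As $s\to\infty$, we have $\rho\to\infty$, $a_\pm\to1$, and $\mathfrak m\to E$.
\end{lem}

\begin{proof}
The chart in \eqref{AF} need not respect the symmetry, so we first pass to one that does. Since $|x|$ is comparable to $s$, the sectional curvatures $(1-\rho'^2)/\rho^2$ and $-\rho''/\rho$ are $O(s^{-n})$, and $k=O(s^{1-n})$. In particular $|\rho'|\leq1+Cs^{-3/2}\rho$, and Gronwall's inequality gives $\rho=O(s)$. Since $\rho>0$, it follows that
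\be
\rho'=1+O(s^{2-n}),\qquad \rho''=O(s^{1-n}),\qquad \rho k_t=O(s^{2-n}).
\ee
Thus $y=\rho\,\xi$, $\xi\in S^{n-1}$, is a chart at infinity in which $g-\delta=(\rho'^{-2}-1)d\rho^2=O_1(|y|^{2-n})$ and $k=O(|y|^{1-n})$. When $\mu$ and $J$ are integrable, as they are here, $E$ and $|P|$ are the same in all charts with this decay \cite{Bartnik,Chrusciel}. In the chart $y$, symmetry gives $P=0$, and \eqref{ADM} reads $E=\lim\frac12\rho^{n-2}(\rho'^{-2}-1)=\lim\mathfrak m$.
\end{proof}

\subsection{Monotonicity of Area and Mass}

For data of the form \eqref{sym}, the constraints \eqref{constraints} are
\begin{align*}
\frac{16\pi\mu}{n-1}&=(n-2)\frac{1-\rho'^2+\rho^2k_t^2}{\rho^2}-\frac{2\rho''}{\rho}+2k_nk_t,\\
\frac{8\pi J(\partial_s)}{n-1}&=\frac{\rho'}{\rho}(k_n-k_t)-k_t'.
\end{align*}
Solve the first for $\rho''$ and the second for $(\rho k_t)'$, and take the sum and difference. This gives
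\be\label{null}
a_\pm'=\pm k_na_\pm+\frac{n-2}{2\rho}(1-a_+a_-)-\frac{8\pi\rho}{n-1}\left(\mu\pm J(\partial_s)\right).
\ee
The dominant energy condition therefore implies
\be\label{DEC}
a_\pm'\leq\pm k_na_\pm+\frac{n-2}{2\rho}(1-a_+a_-).
\ee
All later estimates are expressed through the function
\be
\sigma=\min\{1,\,2m\rho^{2-n}\}.
\ee

\begin{lem}\label{lem-mono}
We have $\rho(0)^{n-2}\leq2m$, and for $s>0$,
\be\label{product}
a_\pm>0,\qquad\rho'>0,\qquad 1-\sigma\leq a_+a_-\leq1.
\ee
\end{lem}

\begin{proof}
The functions $a_\pm$ do not vanish for $s>0$ and tend to $1$. Hence they are positive, and so is $\rho'=(a_++a_-)/2$. Multiplying \eqref{DEC} by $a_\mp$ and adding the two inequalities yields
\be
(a_+a_-)'\leq\frac{(n-2)\rho'}{\rho}(1-a_+a_-),
\ee
which says that $\mathfrak m'\geq0$. Next, $\mathfrak m(0)=\frac12\rho(0)^{n-2}$, because $\rho=0$ at a center and $a_+a_-=0$ at a horizon. By Lemma~\ref{lem-end}, $0\leq\frac12\rho(0)^{n-2}\leq\mathfrak m\leq E=m$, and the remaining claims follow.
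\end{proof}

\section{Constructing the Base Manifolds}
\label{sec3}

\subsection{A Maximum Principle for the Boosted Expansions}

Consider the following equation for a function $\phi(s)$:
\be\label{ODE}
\phi'=k_n+\frac{(n-2)\cosh\phi}{\rho}\,(b_+-b_-),\qquad\text{where } b_\pm=e^{\mp\phi}a_\pm.
\ee

\begin{prop}\label{key}
For admissible data, \eqref{ODE} has a smooth solution on $[0,\infty)$ such that
\be\label{pinch}
1-\sigma\leq b_\pm\leq1\qquad\text{for }s>0.
\ee
If $M^n$ has no boundary, then $\phi$ extends to a smooth odd function of $s$.
\end{prop}

\begin{proof}
We first find a solution near $s=0$ with $b_\pm(0)\leq1$. If there is a boundary, the equation is regular at $s=0$, and we prescribe $\sinh\phi(0)=\rho k_t(0)$. Since $\rho'^2-\rho^2k_t^2=a_+a_-\leq1$, at $s=0$ we have
\be
e^{\pm\phi}=\sqrt{1+\rho^2k_t^2}\pm\rho k_t\geq a_\pm,
\ee
as required.

If there is a center, then $\rho$ extends to a smooth odd function with $\rho'(0)=1$, and $k_n,k_t$ extend to smooth even functions. In particular $a_\pm(0)=1$ and $a_+(-s)=a_-(s)$. The smooth vector field
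\be
Y=\rho\,\partial_s+\left[\rho k_n+(n-2)\cosh\phi\,(e^{-\phi}a_+-e^{\phi}a_-)\right]\partial_\phi
\ee
on the $(s,\phi)$-plane vanishes at the origin. Its linearization there has eigenvalues $1$ and $-2(n-2)$, the latter with eigenvector $\partial_\phi$. By the unstable manifold theorem \cite[Chapter 9]{Teschl}, a saddle point of a smooth vector field has a unique local unstable manifold, which is smooth and tangent to the unstable eigenspace. Here it is a graph $\phi=\phi(s)$ with $\phi(0)=0$. Tangency of $Y$ to this graph is equation \eqref{ODE}. As $Y$ is invariant under $(s,\phi)\mapsto(-s,-\phi)$, uniqueness shows that $\phi$ is odd. Finally $b_\pm(0)=1$.

Now extend $\phi$ to its maximal interval of existence. We have $b_+b_-=a_+a_-\leq1$ and $e^{\mp\phi}\leq2\cosh\phi$. Hence, for $s>0$, \eqref{DEC} and \eqref{ODE} give
\be\label{maxprinciple}
\begin{split}
b_\pm'&\leq\pm(k_n-\phi')b_\pm+\frac{n-2}{2\rho}e^{\mp\phi}(1-b_+b_-)\\
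&\leq\frac{(n-2)\cosh\phi}{\rho}\left[-b_\pm(b_\pm-b_\mp)+1-b_+b_-\right]\\
&=\frac{(n-2)\cosh\phi}{\rho}\,(1-b_\pm^2).
\end{split}
\ee
So $b_\pm$ is decreasing wherever it exceeds $1$, and therefore it never exceeds $1$. Equivalently, $\log a_+\leq\phi\leq-\log a_-$. This rules out blow-up at finite $s$, so the solution is global. Lastly $b_\pm\geq b_+b_-\geq1-\sigma$ by \eqref{product}.
\end{proof}

\subsection{Pointwise Control of the Graph}

With $\phi$ as in Proposition~\ref{key}, define
\be\label{f}
f(s)=\int_0^s\sinh\phi.
\ee
This is a smooth function on $M^n$: it is smooth up to the boundary if there is one, and it is smooth and even in $s$ if there is a center. By \eqref{h},
\be\label{gbar-h}
\begin{gathered}
\bar g=d\bar s^2+\rho^2g_{S^{n-1}},\qquad d\bar s=\cosh\phi\,ds,\\
h=\phi'\,ds^2+\rho\rho'\tanh\phi\;g_{S^{n-1}}.
\end{gathered}
\ee

\begin{cor}\label{pointwise}
For $s>0$ the graph of \eqref{f} satisfies
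\be\label{pointwise-eq}
1-\sigma\leq\frac{d\rho}{d\bar s}\leq1,\qquad
|h-k|_{\bar g}\leq\frac{n\,|b_+-b_-|}{\rho\cosh\phi}\leq\frac{n\sigma}{\rho}.
\ee
\end{cor}

\begin{proof}
The derivative
\be
\frac{d\rho}{d\bar s}=\frac{\rho'}{\cosh\phi}=\frac{e^{\phi}b_++e^{-\phi}b_-}{e^\phi+e^{-\phi}}
\ee
is a weighted average of $b_+$ and $b_-$, so the first claim follows from \eqref{pinch}. For the second, note that $b_+-b_-=2(\rho k_t\cosh\phi-\rho'\sinh\phi)$. By \eqref{ODE} and \eqref{gbar-h}, the radial and tangential eigenvalues of $h-k$ with respect to $\bar g$ are
\be\label{eigen}
\begin{split}
\lambda_n&=\frac{\phi'-k_n}{\cosh^2\phi}=(n-2)\,\frac{b_+-b_-}{\rho\cosh\phi},\\
\lambda_t&=\frac{\rho'}{\rho}\tanh\phi-k_t=-\frac12\,\frac{b_+-b_-}{\rho\cosh\phi}.
\end{split}
\ee
Now use $(n-2)^2+(n-1)/4\leq n^2$ and \eqref{pinch}.
\end{proof}

\begin{rmrk}
Jang's equation is $\lambda_n+(n-1)\lambda_t=0$, which is \eqref{ODE} with $(n-1)/2$ in place of $n-2$. The two agree when $n=3$. The coefficient $n-2$ is the one for which the cross terms in \eqref{maxprinciple} cancel. When $m=0$, \eqref{pointwise-eq} gives $\bar g=\gE$ and $h=k$, which is the rigidity statement.
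\end{rmrk}

\section{The Intrinsic Flat Estimate}
\label{sec4}

Let $X_1$ and $X_2$ be metric spaces carrying $n$-dimensional integral currents $T_1$ and $T_2$, for instance compact oriented Riemannian manifolds. Their intrinsic flat distance is the infimum of $\mathbf M(R)+\mathbf M(S)$ over all distance preserving maps $\iota_i$ of $X_i$ into a common complete metric space, and all integral currents $R,S$ in that space with
\be
\iota_{1\#}T_1-\iota_{2\#}T_2=R+\partial S.
\ee
We use three basic facts \cite{AmbrosioKirchheim,SormaniWenger}. The distance $d_{\mathcal F}$ satisfies the triangle inequality. The mass $\mathbf M$ of an oriented Riemannian manifold is its volume. Push-forward by an $L$-Lipschitz map commutes with $\partial$ and multiplies the mass of an $\ell$-dimensional current by at most $L^\ell$.

In the next statement, distances in $\Omega$ may be either intrinsic or restricted from the ambient manifold.

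\begin{prop}\label{prop-VF}
Let $\bar g=d\bar s^2+\rho^2g_{S^{n-1}}$ be a spherically symmetric metric with $\rho$ increasing to infinity, and let $\rho(0)<\varepsilon<\min\{\frac12,\rho_A\}$. Assume that
\be\label{hyp-VF}
1-\varepsilon\leq\frac{d\rho}{d\bar s}\leq1\qquad\text{on }\{\rho\geq\varepsilon\}.
\ee
Let $\Omega\subset\Omega_A$ be a ball or annulus bounded by symmetry spheres which contains $W=\{\varepsilon\leq\rho\leq\rho_A\}$. Then
\be
d_{\mathcal{VF}}\left((\Omega,\bar g),(B_0(\rho_A),\gE)\right)\leq2\vol_{\bar g}(\Omega\setminus W)+C\varepsilon,
\ee
where $C$ depends only on $n$ and $A$.
\end{prop}

\begin{proof}
Write $B=B_0(\rho_A)$. The map $\Phi(\bar s,\xi)=\rho(\bar s)\xi$ takes $W$ diffeomorphically onto the annulus $W'=\{\varepsilon\leq|y|\leq\rho_A\}$. By \eqref{hyp-VF},
\be\label{bilip}
\Phi^*\gE\leq\bar g\leq(1+2\varepsilon)^2\,\Phi^*\gE\qquad\text{on }\{\rho\geq\varepsilon\}.
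\ee
Since also $\vol(B\setminus W')\leq C\varepsilon$, we obtain
\be\label{vols}
|\vol_{\bar g}(\Omega)-\vol(B)|\leq\vol_{\bar g}(\Omega\setminus W)+C\varepsilon.
\ee

We compare two metrics on $W$: the restriction $d_0$ of the distance function of $\Omega$, and $d_1(x,y)=|\Phi(x)-\Phi(y)|$. Join $\Phi(x)$ to $\Phi(y)$ by a segment, and replace any part of it inside $B_0(\varepsilon)$ by an arc of $\partial B_0(\varepsilon)$ of length at most $\pi\varepsilon$. This path lies in $W'$, so \eqref{bilip} gives $d_0\leq(1+2\varepsilon)(d_1+\pi\varepsilon)$. Conversely, $\Phi$ does not lengthen a path in $\{\rho\geq\varepsilon\}$. If a path leaves this set, cut it at its first and last points on $\{\rho=\varepsilon\}$, whose images are at most $2\varepsilon$ apart. This gives $d_1\leq d_0+2\varepsilon$. As $d_1\leq2\rho_A$, we conclude that
\be\label{lambda}
|d_0-d_1|\leq\Lambda:=(4\rho_A+2\pi)\varepsilon.
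\ee

Let $Z$ be the Banach space of continuous functions on $W$ with the supremum norm. Define $\Psi:W\times[0,\Lambda]\to Z$ by
\be
\Psi(x,t)=\left(1-\frac t\Lambda\right)d_0(x,\cdot)+\frac t\Lambda\,d_1(x,\cdot).
\ee
The maps $\Psi(\cdot,0)$ and $\Psi(\cdot,\Lambda)$ are distance preserving for $d_0$ and $d_1$ respectively. Both metrics are bounded by the length metric of $(W,\bar g)$, so $\Psi$ is $1$-Lipschitz in $x$ for that metric. By \eqref{lambda} it is $1$-Lipschitz in $t$. Hence it is $\sqrt2$-Lipschitz on the Riemannian product. The boundary of $W\times[0,\Lambda]$ consists of the two ends and $\partial W\times[0,\Lambda]$. Taking for $S$ and $R$ the suitably oriented push-forwards of $W\times[0,\Lambda]$ and $\partial W\times[0,\Lambda]$, we find
\be
d_{\mathcal F}\left((W,d_0),(W,d_1)\right)\leq2^{\frac{n+1}2}\Lambda\left(\vol_{\bar g}(W)+\area_{\bar g}(\partial W)\right)\leq C\varepsilon.
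\ee

The inclusion $(W,d_0)\to\Omega$ and the map $\Phi:(W,d_1)\to B$ are distance preserving. Taking $S=0$ in the definition gives
\be
d_{\mathcal F}(\Omega,(W,d_0))\leq\vol_{\bar g}(\Omega\setminus W),\qquad
d_{\mathcal F}((W,d_1),B)\leq\vol(B\setminus W').
\ee
The triangle inequality and \eqref{vols} complete the proof.
\end{proof}

\section{The Difference of Second Fundamental Forms}
\label{sec5}

The bound \eqref{pointwise-eq} integrates over the whole base, however deep it may be.

\begin{prop}\label{prop-Lp}
For admissible data and $2\leq p<n$, the graph of \eqref{f} satisfies
\be
\int_{\bar M^n}|h-k|_{\bar g}^p\,dV_{\bar g}\leq C(n,p)\,m^{\frac{n-p}{n-2}}.
\ee
\end{prop}

\begin{proof}
If $m=0$ then $h=k$, so assume $m>0$. Let $b=\max\{b_+,b_-\}$. By \eqref{pinch} we have $b\leq1$ and $b_\pm\geq(1-\sigma)b$, so that $|b_+-b_-|\leq\sigma b$. Furthermore
\be
b^p\leq b\leq e^{|\phi|}(a_++a_-)\leq4\rho'\cosh\phi.
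\ee
Since $p\geq2$, Corollary~\ref{pointwise} gives
\be
|h-k|_{\bar g}^p\cosh\phi\leq\frac{n^p\sigma^p}{\rho^p}\,\frac{b^p}{\cosh\phi}\leq\frac{4n^p\sigma^p}{\rho^p}\,\rho'.
\ee
Multiply by $\omega_{n-1}\rho^{n-1}$, integrate in $s$, and substitute $\rho=(2m)^{1/(n-2)}\tau$. The result is
\be
\int_{\bar M^n}|h-k|_{\bar g}^p\,dV_{\bar g}\leq4n^p\omega_{n-1}(2m)^{\frac{n-p}{n-2}}\int_0^\infty\min\{1,\tau^{2-n}\}^p\,\tau^{n-1-p}\,d\tau.
\ee
The last integral converges at $0$ because $p<n$, and at infinity because $p(n-1)>n$.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}
\label{sec6}

Define $f_j$ by \eqref{f}, and choose positive numbers $\varepsilon_j\to0$ with $2m_j\leq\varepsilon_j^{n-1}$. We take $j$ large, drop it from the notation, and write $\Omega=\Omega_A\cap T_D(\Sigma_A)$.

Lemma~\ref{lem-mono} gives $\rho(0)<\varepsilon$. On $\{\rho\geq\varepsilon\}$ we have $\sigma\leq\varepsilon$, so Corollary~\ref{pointwise} gives \eqref{hyp-VF}. In particular the annulus $W=\{\varepsilon\leq\rho\leq\rho_A\}$ has radial $\bar g$-length at most $\rho_A/(1-\varepsilon)<D$, and so $W\subset\Omega$. Since $\Omega$ has radial $\bar g$-length at most $D$,
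\be
\vol_{\bar g}(\Omega\setminus W)\leq\omega_{n-1}\varepsilon^{n-1}D,\qquad\vol_{\bar g}(\Omega)\leq AD.
\ee
By the first bound and Proposition~\ref{prop-VF}, $d_{\mathcal{VF}}(\Omega,B_0(\rho_A))\leq C(n,A,D)\,\varepsilon$, which proves \eqref{main-VF}. For $2\leq p<n$, \eqref{main-Lp} follows from Proposition~\ref{prop-Lp}. For $1\leq p<2$ it follows from the case $p=2$, H\"older's inequality, and the second bound. \qed

\begin{rmrk}\label{rmrk-g}
Suppose that the tubular neighborhood is measured with $g$ instead of $\bar g$, so that $\Omega$ is replaced by a larger region $\hat\Omega$. We show that the conclusions of \cite[Theorem 1.2]{BKS} still hold after the graph is flattened in the core. These are \eqref{main-VF}, and \eqref{main-Lp} for $p<2$ when $\|k_j\|_{L^2(M^n_j,g_j)}$ is bounded. Constants below are independent of $j$.

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put $\eta=\chi(\rho/\varepsilon)$ and $v=\tanh\phi$, and define $\hat\phi$ by $\tanh\hat\phi=(1-\eta^2)v$. Let $\hat g$ and $\hat h$ be given by \eqref{gbar-h} with $\hat\phi$ in place of $\phi$. Then $\hat g\leq\bar g$ and $\eta\,dV_{\hat g}\leq dV_g$. Also $\hat g=\bar g$ on $\{\rho\geq\varepsilon\}$, and $\hat g=g$ on $\{\rho\leq\varepsilon/2\}$. On $\{\rho\geq\varepsilon/2\}$ we have $\sigma\leq2^{n-2}\varepsilon\leq\frac12$, and hence $d\rho/d\bar s\geq\frac12$. It follows that
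\be\label{core}
\vol_{\hat g}(\hat\Omega\setminus W)\leq C\varepsilon^{n-1},
\ee
and Proposition~\ref{prop-VF} gives \eqref{main-VF} for $(\hat\Omega,\hat g)$.

Next, write \eqref{eigen} as $\lambda_n=v'-(1-v^2)k_n$ and $\lambda_t=v\rho'/\rho-k_t$. Replacing $v$ by $(1-\eta^2)v$ shows that the eigenvalues of $\hat h-k$ with respect to $\hat g$ are
\be
(1-\eta^2)\lambda_n-2\eta\eta'v-\eta^2\left(1+(1-\eta^2)v^2\right)k_n,\qquad(1-\eta^2)\lambda_t-\eta^2k_t.
\ee
By \eqref{product}, $\rho'\leq1+\rho|k_t|$, so $|\eta'|\leq C(\varepsilon^{-1}+|k|_g)$. Therefore
\be
|\hat h-k|_{\hat g}\leq|h-k|_{\bar g}+C\eta\left(\varepsilon^{-1}+|k|_g\right).
\ee
The first term tends to zero in $L^2(\hat\Omega,\hat g)$ by Proposition~\ref{prop-Lp}, and hence in $L^p$ for $p<2$, as $\vol_{\hat g}(\hat\Omega)$ is bounded. The second term vanishes on $W$. Since $\eta\,dV_{\hat g}\leq dV_g$, the square of its $L^2(\hat\Omega,\hat g)$ norm is at most $C(\varepsilon^{n-3}+\|k\|^2_{L^2(M^n,g)})$, which is bounded. By \eqref{core} and H\"older's inequality, it too tends to zero in $L^p$ for $p<2$.
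\end{rmrk}

\end{document}
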